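# Sharp rates and a nonlocal Edgeworth term for fluctuations in stochastic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the iid random conductance model on $\mathbb Z^d$, Duerinckx, Gloria and Otto proved that the homogenization commutator is Gaussian up to an error $\varepsilon^{d/2}\log(1/\varepsilon)$, and they expected this rate to be optimal. We remove the logarithm. We also compute the first Edgeworth correction. It is nonlocal, and it shows that the rate $\varepsilon^{d/2}$ is attained for every non-degenerate law. We then expand the variance with a remainder that is the square of their error bound. Finally, we square their bound on the bias of the periodic approximation of the fluctuation tensor.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $0<\varepsilon\le\frac12$. The edge $b=(x_b,j_b)$ of $\mathbb Z^d$ joins $x_b$ to $x_b+e_{j_b}$ and has midpoint $m_b$. The conductances $a_b$ are iid with a non-degenerate law on $[\lambda,1]$, where $\lambda>0$.

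A *field* is a function on edges, and $\langle\cdot,\cdot\rangle$ is the $\ell^2$ pairing. We write $\nabla$ for the discrete gradient, $\nabla^*$ for its adjoint, and $e_i$ also for the field $\mathbf 1_{j_b=i}$.

Let $\phi_i$ be the correctors and $\bar a$ the homogenized coefficient, which is scalar by cubic symmetry. Put
$$\psi_i=e_i+\nabla\phi_i,\qquad \tilde a=a-\bar a,\qquad \Xi_i=\tilde a\psi_i .$$
The field $\Xi$ is the homogenization commutator. For a matrix-valued function $F$, the functional $\varepsilon^{-d/2}\int F:\Xi(\cdot/\varepsilon)$ of [DGO] is
$$J^\varepsilon(F)=\varepsilon^{d/2}\sum_{b,i}\Xi_i(b)\int_{[-\frac12,\frac12]^d}F_{ij_b}(\varepsilon x_b+\varepsilon z)\,dz .$$

Let $\mu(r)=\log(2+r)$ if $d=2$ and $\mu(r)=1$ if $d\ge3$, and set $\mu_\varepsilon=\mu(1/\varepsilon)$. Let $N$ be a standard Gaussian, and let $d_W,d_K$ be the Wasserstein and Kolmogorov distances. For centered $X$, put $\delta_{\mathcal N}(X)=(d_W+d_K)(X/\sqrt{\operatorname{Var}X},N)$.

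### 1.2 Previous results

The main theorem of Duerinckx, Gloria and Otto [DGO, Theorem 1] gives the CLT scaling of $\Xi$ and a pathwise two-scale expansion with error $\varepsilon\mu_\varepsilon^{1/2}$. For $F\in C_c^\infty$ with positive limiting variance, it also gives
$$\delta_{\mathcal N}(J^\varepsilon(F))\lesssim\varepsilon^{d/2}\log\tfrac1\varepsilon,\qquad \Big|\operatorname{Var}J^\varepsilon(F)-\int F:\mathcal QF\Big|\lesssim\varepsilon\mu_\varepsilon^{1/2}. \tag{1}$$
Here $\mathcal Q$ is the fluctuation tensor. Let $\bar a_L$ be the effective conductance matrix of the torus of side $L$, and put $\mathcal Q^{(L)}=L^d\operatorname{Cov}(\bar a_L,\bar a_L)$. Then [DGO, Theorem 2] gives
$$|\mathcal Q^{(L)}-\mathcal Q|\lesssim L^{-d/2}\log^{d/2}L. \tag{2}$$
These rates are presented there as optimal, without lower bounds. They build on work of Nolen [N], Gloria and Nolen [GN], and Mourrat and Otto [MO].

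For Gaussian coefficient fields in the continuum, Duerinckx and Otto [DO] and Duerinckx, Fischer and Gloria [DFG] obtain normal approximation at the rate $\varepsilon^{d/2}|\log\varepsilon|$ at best. The higher-order theory of [DO] expands variances up to an error $\varepsilon^{d/2}$, with a factor $|\log\varepsilon|^{1/2}$ in even dimensions. Chatzigeorgiou [Ch] bounds covariances for test functions with distant supports. To my knowledge, (1) and (2) are still the best bounds for the conductance model, and the first non-Gaussian correction has not been identified.

### 1.3 New results

We treat commutators, correctors and solutions together. Let $K=\nabla(\nabla^*a\nabla)^{-1}\nabla^*$, and let $\mathcal P$ be the multiplier $k\otimes k/(\bar a|k|^2)$ on $\mathbb R^d$. Functions are sampled at midpoints: $u^\varepsilon(b)=u(\varepsilon m_b)$ for scalar $u$, and $f^\varepsilon=\sum_if_i^\varepsilon e_i$ for vector-valued $f$.

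Fix finitely many Schwartz vector fields $f_\alpha,g_\alpha,h_\alpha$. For each $\alpha$, let $(U_\alpha,\bar U_\alpha)$ be either $(\psi_i,e_i)$ for some $i$, or $(-Kf_\alpha^\varepsilon,-\mathcal Pf_\alpha)$. An *observable* is
$$X^\varepsilon=\varepsilon^{d/2}(1-\mathbb E)\sum_\alpha\langle g_\alpha^\varepsilon+\tilde ah_\alpha^\varepsilon,U_\alpha\rangle .$$
This covers all linear combinations of fields, fluxes and commutators of correctors and of solutions. Set
$$\bar V_\alpha=h_\alpha-\mathcal Pg_\alpha,\qquad \Phi=\sum_\alpha\bar U_\alpha\otimes\bar V_\alpha,\qquad \sigma^2=\int\Phi:\mathcal Q\Phi,\qquad\sigma_\varepsilon^2=\operatorname{Var}X^\varepsilon .$$

For Schwartz $F$, the variable $J^\varepsilon(F)$ is an observable with $\varepsilon$-dependent data. Namely, $U_i=\psi_i$, $g_i=0$, and, with no summation,
$$(h_i)_j=\int_{[-\frac12,\frac12]^d}F_{ij}(\cdot-\tfrac\varepsilon2e_j+\varepsilon z)\,dz=F_{ij}-\tfrac\varepsilon2\partial_jF_{ij}+O(\varepsilon^2)\quad\text{in }\mathcal S. \tag{3}$$

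**Theorem 1 (Berry–Esseen bound).** For every $F\in L^1\cap L^4$ and every observable, whenever the variances are positive,
$$\delta_{\mathcal N}(J^\varepsilon(F))\le C(d,\lambda)\,\varepsilon^{d/2}\frac{\|F\|_{L^4}^2}{\operatorname{Var}J^\varepsilon(F)},\qquad \delta_{\mathcal N}(X^\varepsilon)\lesssim\frac{\varepsilon^{d/2}}{\sigma_\varepsilon^2}.$$

**Theorem 2 (variance).** The tensor $\mathcal Q$ is positive definite on symmetric matrices. Uniformly for data in bounded subsets of $\mathcal S$,
$$|\sigma_\varepsilon^2-\sigma^2|\lesssim\varepsilon^2\mu_\varepsilon. \tag{4}$$
In particular, for Schwartz $F$,
$$\operatorname{Var}J^\varepsilon(F)=\int F:\mathcal QF-\varepsilon\sum_{i,j}\int\partial_jF_{ij}\,(\mathcal QF)_{ij}+O(\varepsilon^2\mu_\varepsilon), \tag{5}$$
and the coefficient of $\varepsilon$ is not identically zero.

So the exact variance rate in (1) is $\varepsilon$, also for $d=2$. It comes only from attaching each edge to an endpoint instead of its midpoint. For $d=2,3,4$, the remainder in (4) is also smaller than the one reached in [DO].

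The case $\Phi=0$ of (4) contains the pathwise estimate of [DGO] for lattice observables. If $\sigma>0$, Theorems 1 and 2 give
$$(d_W+d_K)(X^\varepsilon,\sigma N)\lesssim\varepsilon^{\min(d/2,\,2)} .$$
The corresponding rate in [DGO] is $\varepsilon\mu_\varepsilon$.

**Theorem 3 (Edgeworth term and optimality).** There is a cubic form $\mathcal C$ on matrices, depending only on $d$ and the law, with the following property. Put $H=\mathcal Q\Phi$ and
$$S=\int\mathcal C(\Phi)-6\sum_\alpha\int(H\bar U_\alpha)\cdot\mathcal P(H\bar V_\alpha). \tag{6}$$
Then $\varepsilon^{-d/2}\,\mathbb E(X^\varepsilon)^3\to S$, and for every $\varphi\in\mathcal S(\mathbb R)$,
$$\mathbb E\varphi(X^\varepsilon)=\mathbb E\varphi(\sigma_\varepsilon N)+\tfrac S6\,\varepsilon^{d/2}\,\mathbb E\varphi'''(\sigma_\varepsilon N)+o(\varepsilon^{d/2}). \tag{7}$$
The same holds for $J^\varepsilon(F)$, with $\bar U_i=e_i$ and $\bar V_i$ the $i$-th row of $F$.

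For every non-degenerate law and every $F$ in an open dense subset of $\mathcal S$, each of the two distances in $\delta_{\mathcal N}(J^\varepsilon(F))$ is of exact order $\varepsilon^{d/2}$.

Thus the commutator, whose limit is a white noise, is nonlocal at the first non-Gaussian order.

**Theorem 4 (periodization).** For $L\ge2$, $\ |\mathcal Q^{(L)}-\mathcal Q|\lesssim L^{-d}\log^dL$.

I do not claim that the bounds in (4) and in Theorem 4 are optimal.

**Sources of ideas.** Stein's method with resampled coordinates is due to Chatterjee [C] and was brought to homogenization in [N]. The monotonicity argument in Section 5 follows Shao and Zhang [SZ]; see also [ERTZ]. The iteration in Section 7 is modelled on [BBNP]. Expansions like Lemma 5 appear in [MO, BGO], and annealed Calderón–Zygmund estimates were introduced in [DO]. The Fourier decomposition in Section 6 is in the spirit of [CN]. That averaged quantities can be expanded twice as far as pathwise ones is the theme of [B, D].

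## 2. The kernel of $K$

Write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm, and $\|Y\|_{p,q}$ for the $\ell^p$ norm of $b\mapsto\|Y_b\|_q$. Put $r_{bc}=1+|x_b-x_c|$.

Throughout, $q\in[2,\infty)$ is arbitrary and $q'$ denotes some finite exponent depending on $q$. Constants may depend on $d$, $\lambda$, the exponents and finitely many seminorms of the test functions. Repeated coordinate indices are summed.

Theorems 1–3 use two known quantitative estimates.

**(G)** [MaO, Theorem 1]: $\|K_{bc}\|_q\lesssim r_{bc}^{-d}$.

**(C)** [DGO, Lemma 3.3]: $\|\psi_i(b)\|_q\lesssim1$. There is a flux corrector $\Sigma_{ijk}=-\Sigma_{ikj}$ with $(a\psi_i-\bar ae_i)(x,j)=\nabla_k^-\Sigma_{ijk}(x)$, where $\nabla_k^-$ is the backward difference. Moreover $\|(\phi,\Sigma)(x)-(\phi,\Sigma)(y)\|_q\lesssim\mu(|x-y|)^{1/2}$.

Let $\bar K$ be the operator $K$ for the constant conductance $\bar a$. Its kernel $\bar K_{ij}(x-y)$ satisfies the classical estimates $|\nabla^n\bar K(x)|\lesssim(1+|x|)^{-d-n}$ and
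$$\bar a\bar K_{ij}(x)=c_d|x|^{-d}\big(\delta_{ij}-d\,x_ix_j/|x|^2\big)+O(|x|^{-d-1}),\qquad c_d\ne0. \tag{8}$$
By vector-valued Calderón–Zygmund theory [BCP], convolution with $\bar K_{ij}$ is bounded for $\|\cdot\|_{p,q}$ when $1<p<\infty$.

The operator $a^{1/2}Ka^{1/2}$ is an orthogonal projection, $Ka$ is the identity on gradients, and $K$ annihilates divergence-free fields. Hence $\bar K-K=K\tilde a\bar K=\bar K\tilde aK$. With $A=1-K\tilde a$, it follows that
$$A=(1+\bar K\tilde a)^{-1},\qquad K=A\bar K,\qquad[\eta,K]=A[\eta,\bar K]A^* \tag{9}$$
for every bounded multiplication operator $\eta$. For the last identity, commute $\eta$ through $(1+\bar K\tilde a)K=\bar K$.

**Lemma 5.** We have
$$\|K_{bc}-\psi_i(b)\bar K_{ij}(x_b-x_c)\psi_j(c)\|_q\lesssim r_{bc}^{-d-1/2}. \tag{10}$$
Consequently, for $1<p<\infty$ and every random field $w$ on any extension of the probability space,
$$\|Kw\|_{p,q}\lesssim\|w\|_{p,q'}. \tag{11}$$

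*Proof.* Fix $b$. Subtract constants from $\phi$ and $\Sigma$ so that they vanish at $x_b+e_{j_b}$. Let $u$ be finitely supported on $\mathbb Z^d$, and let it multiply a field at $(x,j)$ by $u(x)$. The Leibniz rule gives
$$\tilde aue_i=z-a\nabla(u\phi_i)+w,$$
where $z(x,j)=\nabla_k^-(u\Sigma_{ijk})(x)$ is divergence-free and
$$w(x,j)=a_{(x,j)}\,\phi_i(x+e_j)\nabla u(x,j)-\Sigma_{ijk}(x-e_k)\nabla_k^-u(x)\qquad(\text{no sum in }j).$$
Hence $A(ue_i)(b)=u(x_b)\psi_i(b)-(Kw)(b)$. By (G) and (C), the row $A_{b\cdot}$ therefore has the form
$$A_{b\cdot}=\big(\psi_i(b)\mathbf 1_{x_b}+\nabla^*\rho_i(b,\cdot)\big)e_i,\qquad\|\rho_i(b,e)\|_q\lesssim r_{be}^{-d}\log(1+r_{be}).$$

Take $\eta(x)=\min(|x-x_c|,|x_b-x_c|)$. The kernel of $T=[\eta,\bar K]$ is $(\eta(x)-\eta(y))\bar K_{ij}(x-y)$. Since $\eta$ is 1-Lipschitz,
$$|\nabla_xT|+|\nabla_yT|\lesssim(1+|x-y|)^{-d},\qquad|\nabla_x\nabla_yT|\lesssim(1+|x-y|)^{-d-1}.$$
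By (9), $|x_b-x_c|K_{bc}=\langle A_{b\cdot},TA_{c\cdot}\rangle$. Insert the formula for both rows and sum by parts. The term without $\rho$ is $|x_b-x_c|\psi_i(b)\bar K_{ij}(x_b-x_c)\psi_j(c)$. Convolving the bounds above shows that the other three terms are $O(r_{bc}^{-d}\log^3(1+r_{bc}))$ in $L^q$. This proves (10), the case $x_b=x_c$ being trivial.

For (11), apply Hölder's inequality and the boundedness of $\bar K$ to the main term in (10). The remainder has a summable kernel. ∎

## 3. Resampling calculus

Let $a^\circ,a'$ be independent copies of $a$. Let $D_cY$ be the increment of $Y$ when $a_c$ is replaced by $a_c^\circ$, and put
$$\theta_c=\frac{a_c^\circ-a_c}{1+(a_c^\circ-a_c)K_{cc}} .$$
Define $D'_c$ and $\theta'_c$ in the same way with $a'$. Since $0\le K_{cc}\le1/a_c$, the denominator is at least $\lambda$.

Let $f,g,h$ be deterministic fields. Let $U$ be $\psi_i$ or $-Kf$, and let $V=h-K(g+\tilde ah)$. The rank-one perturbation formula gives
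$$\begin{gathered}D_cK_{be}=-\theta_cK_{bc}K_{ce},\qquad D_cU_b=-\theta_cK_{bc}U_c,\qquad D_cV_b=-\theta_cK_{bc}V_c,\\ D_c\langle g+\tilde ah,U\rangle=\theta_cU_cV_c .\end{gathered} \tag{12}$$
For $\psi_i$ this is the Green representation in [DGO, Section 4.2].

It follows that $|D'_c\theta_b|\lesssim K_{bc}^2+\mathbf 1_{b=c}$. The product rule then gives
$$D'_c(\theta_bU_bV_b)=-\theta_b\theta'_cK_{bc}(U_bV_c+V_bU_c)+\sum_{e,e'\in\{b,c\}}\varrho_{bc}^{ee'}U_eV_{e'}. \tag{13}$$
The kernels $\varrho$ are stationary, do not depend on the choice of $U$ and $V$, and satisfy $\|\varrho_{bc}^{ee'}\|_q\lesssim r_{bc}^{-2d}$.

Burkholder's and Minkowski's inequalities give, for integrable $Y(a)$,
$$\|Y-\mathbb EY\|_q\lesssim\|DY\|_{2,q}. \tag{14}$$

**The covariance formula.** Let $a(t)$ start from $a$, with each edge resampled at the rings of its own rate-one Poisson clock. Let $\mathbf 1_b^{s,t}$ indicate that $b$ does not ring during $[s,t]$. Write $Y(t)$ for $Y$ evaluated at $a(t)$, with $a^\circ$ and $a'$ unchanged. For a field $Y_b=Y_b(a,a_b^\circ)$, define
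$$(\mathcal TY)_b=\int_0^\infty\mathbb E[\mathbf 1_b^{0,t}Y_b(t)\mid a,a^\circ]\,dt .$$

For fixed $b$, this is the resolvent at 1 of the dynamics of the other edges. So it contracts every $L^q$, and it is self-adjoint, positive and injective on $L^2$. It also commutes with the swap $a_b\leftrightarrow a_b^\circ$. Furthermore,
$$D'_c(\mathcal TY)_b=\int_0^\infty\mathbb E[\mathbf 1_b^{0,t}\mathbf 1_c^{0,t}(D'_cY_b)(t)\mid a,a^\circ,a']\,dt. \tag{15}$$

The semigroup $P_t$ of the dynamics has Dirichlet form $\frac12\mathbb E\langle DY,DZ\rangle$, and $D_bP_tZ=\mathbb E[\mathbf 1_b^{0,t}(D_bZ)(t)\mid a,a^\circ]$. Integrating in time gives the Helffer–Sjöstrand formula (compare [DGO, Lemma 5.1]):
$$\operatorname{Cov}(Y,Z)=\tfrac12\mathbb E\langle DY,\mathcal TDZ\rangle. \tag{16}$$
It holds for $Y,Z\in L^2$ with $\|DY\|_{2,2},\|DZ\|_{2,2}<\infty$.

**Regular fields.** The logarithm in (1) comes from summing $r_{bc}^{-d}$ in absolute value. The next definition records the cancellation in such sums.

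Let $(p,p^*)=(4,4)$ or $(\infty,2)$. Call a field $Y$ *$p$-regular of size $m$* if, for every $q$:

- **(R1)** There is a deterministic field $v$ with $\|v\|_{\ell^p}\lesssim m$ such that $\|Y_b\|_q\le v_b$ and $\|D'_cY_b\|_q\le r_{bc}^{-d}(v_b+v_c)$.
- **(R2)** For every random field $w$ on any extension of the probability space, $\big\|\big(\sum_bw_bD'_cY_b\big)_c\big\|_{2,q}\lesssim m\|w\|_{p^*,q'}$.

For $p=\infty$ we always take $m=1$.

**Lemma 6.**

(a) If $U,V$ are as in (12), with $\|U\|_{\infty,q}\lesssim1$ and $\|V\|_{4,q}\lesssim m$ for all $q$, then $\theta UV$ is 4-regular of size $m$.

(b) The fields $\tilde a,\theta,\psi_i$ are $\infty$-regular. Products of $\infty$-regular fields are $\infty$-regular.

(c) The operators $\mathcal T$ and $\mathbb E[\cdot\mid a]$ preserve $p$-regularity and size.

(d) If $W=W(a)$ is $\infty$-regular, then $\|\langle g,W-\mathbb EW\rangle\|_q\lesssim\|g\|_{\ell^2}$ for deterministic $g$.

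*Proof.* (a) Property (R1) follows from (13) and (G). In (R2), the first term of (13) contributes
$$-\theta'_cV_c\,K(\theta wU)_c-\theta'_cU_c\,K(\theta wV)_c .$$
Apply (11) with $p=4$ to the first summand and with $p=2$ to the second. The other terms of (13) have summable kernels, so Young's and Hölder's inequalities suffice.

(b) For $\psi_i$, use (12) and (11). For $\tilde a$ and $\theta$, the kernel $\|D'_cY_b\|_q$ is summable. For products, use $D'_c(YZ)=YD'_cZ+ZD'_cY+D'_cY\,D'_cZ$. The last term is $O(r_{bc}^{-2d})$ in $L^q$.

(c) Choose the dynamics independent of $w$. In (15), apply Jensen's inequality and then (R2) in the environment $a(t)$, with the field $w_b\mathbf 1_b^{0,t}$. This field has norm $e^{-t/q'}\|w\|_{p^*,q'}$, which is integrable in $t$. Property (R1) follows in the same way. For $\mathbb E[\cdot\mid a]$, choose $a^\circ$ independent of $w$ and use Jensen's inequality.

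(d) Combine (14) and (R2). ∎

## 4. Two-scale expansion

Let $\mathcal A$ be the space of functions on $\mathbb R^d$ with $|\hat u(k)|\le C_n(1+|k|)^{-n}$ for all $n$. It is an algebra containing $\mathcal S$, and it is stable under bounded Fourier multipliers. By Plancherel's theorem and interpolation, all $u,v\in\mathcal A$ satisfy, for every $n$,
$$\|u^\varepsilon\|_{\ell^p}\lesssim\varepsilon^{-d/p}\quad(2\le p\le\infty),\qquad\varepsilon^d\sum_{x\in\mathbb Z^d}(uv)(\varepsilon x+y)=\int uv+O(\varepsilon^n). \tag{17}$$

On plane waves $b\mapsto e^{ik\cdot m_b}z_{j_b}$, the operator $\bar K$ multiplies $z\in\mathbb C^d$ by
$$\kappa(k)=\frac{s(k)\otimes s(k)}{\bar a|s(k)|^2},\qquad s_j(k)=\sin(k_j/2).$$
We set $\kappa=0$ where $s=0$. Thus $\bar Kf^\varepsilon=(\mathcal P_\varepsilon f)^\varepsilon$, where $\mathcal P_\varepsilon$ has symbol $\kappa(\varepsilon k)$. Since $2s(k)=k+O(|k|^3)$, we have $\mathcal P_\varepsilon f-\mathcal Pf=O(\varepsilon^2)$ in $\mathcal A$.

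The field $\Xi_i$ is centered and $\infty$-regular. By Lemma 6(d), $\langle g,\Xi_i\rangle$ is defined for all $g\in\ell^2$, and hence so is $\bar K\Xi_i$. The field $\bar K\Xi_i+\nabla\phi_i$ is stationary, centered, curl-free and divergence-free. It vanishes by ergodicity, so
$$\psi_i+\bar K\Xi_i=e_i. \tag{18}$$

**Lemma 7.** For $u\in\mathcal A^d$ and $2\le p<\infty$,
$$Au^\varepsilon=u_i^\varepsilon\psi_i+R,\qquad R=-A[\bar K,u_i^\varepsilon]\Xi_i,\qquad\|R\|_{p,q}\lesssim\varepsilon^{1-d/p}\mu_\varepsilon^{1/2}.$$

*Proof.* By (18), $(1+\bar K\tilde a)(u_i^\varepsilon\psi_i)=u^\varepsilon+[\bar K,u_i^\varepsilon]\Xi_i$. Applying $A$ gives the identity.

Lemma 6(d) gives
$$\|([\bar K,u_i^\varepsilon]\Xi_i)(b)\|_q^2\lesssim\sum_cr_{bc}^{-2d}|u(\varepsilon m_c)-u(\varepsilon m_b)|^2 .$$
Also $u(\cdot+y)-u=O(\min(1,|y|))$ in $\mathcal A$. By Minkowski's inequality and (17), the $\ell^{p/2}$ norm in $b$ of the right side is at most
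$$C\varepsilon^{-2d/p}\sum_{z\in\mathbb Z^d}(1+|z|)^{-2d}\min\big(1,\varepsilon(1+|z|)\big)^2\lesssim\varepsilon^{2-2d/p}\mu_\varepsilon .$$
Now apply (11). ∎

For an observable, let $V_\alpha=h_\alpha^\varepsilon-K(g_\alpha^\varepsilon+\tilde ah_\alpha^\varepsilon)$. By (12),
$$DX^\varepsilon=\varepsilon^{d/2}\sum_\alpha\theta U_\alpha V_\alpha. \tag{19}$$
By (9), $V_\alpha=Av_\alpha^\varepsilon$ with $v_\alpha=h_\alpha-\mathcal P_\varepsilon g_\alpha$. Likewise $-Kf_\alpha^\varepsilon=Au_\alpha^\varepsilon$ with $u_\alpha=-\mathcal P_\varepsilon f_\alpha$. If $U_\alpha=\psi_i$, we put $u_\alpha=e_i$, and there is no remainder $R$.

In all cases, $u_\alpha-\bar U_\alpha$ and $v_\alpha-\bar V_\alpha$ are $O(\varepsilon^2)$ in $\mathcal A$. Taking $p>d$ in Lemma 7 shows that $\|R\|_{\infty,q}\to0$. In particular,
$$\|U_\alpha\|_{\infty,q}\lesssim1,\qquad\|V_\alpha\|_{p,q}\lesssim\varepsilon^{-d/p}\quad(2\le p\le\infty). \tag{20}$$

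## 5. Proof of Theorem 1

For centered $X\in L^2$ with $\|DX\|_{2,2}<\infty$, write
$$\delta=DX,\qquad\zeta=\mathcal T\delta,\qquad\Gamma=\tfrac12\mathbb E[\langle\delta,\zeta\rangle\mid a].$$
By (16), $\mathbb E\Gamma=\operatorname{Var}X$. The swap $a_b\leftrightarrow a_b^\circ$ exchanges $X$ and $X+\delta_b$, and it changes the signs of $\delta_b$ and $\zeta_b$.

**Proposition 8.** If $\delta$ is 4-regular of size $m$, then $\|D'\Gamma\|_{2,2}\lesssim m^2$ and $\delta_{\mathcal N}(X)\lesssim m^2/\operatorname{Var}X$.

*Proof.* By Lemma 6(c), $\zeta$ is also 4-regular of size $m$. We have
$$D'_c\Gamma=\tfrac12\mathbb E\Big[\sum_b\big(\zeta_bD'_c\delta_b+\delta_bD'_c\zeta_b+D'_c\delta_b\,D'_c\zeta_b\big)\,\Big|\,a,a'\Big]. \tag{21}$$
Property (R2) bounds the first two terms by $Cm^2$ in $\|\cdot\|_{2,2}$. By (R1), the third has $L^2$ norm at most $\sum_br_{bc}^{-2d}(v_b+v_c)^2$, whose $\ell^2$ norm in $c$ is $O(m^2)$. This proves the first claim.

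By scaling, assume $\operatorname{Var}X=1$. Let $\varphi$ be the standard solution of Stein's equation
$$\varphi'(x)-x\varphi(x)=h(x)-\mathbb Eh(N),$$
where $h=\mathbf 1_{(-\infty,z]}$ or $h$ is 1-Lipschitz. By [CGS, Lemmas 2.3 and 2.4], $|\varphi'|\le1$. In the first case $x\varphi(x)$ is increasing and bounded by 1, and in the second $|\varphi''|\le2$. So in both cases $\varphi'=\nu_1-\nu_2$, with $\nu_1,\nu_2$ nondecreasing and bounded in absolute value by $2(1+|x|)$.

By (16),
$$\mathbb Eh(X)-\mathbb Eh(N)=\mathbb E[\varphi'(X)(1-\Gamma)]-\tfrac12\sum_b\mathbb E\Big[\zeta_b\int_X^{X+\delta_b}(\varphi'(y)-\varphi'(X))\,dy\Big].$$
The first term is $O(m^2)$ by (14).

For nondecreasing $\nu$,
$$\Big|\int_X^{X+\delta_b}(\nu(y)-\nu(X))\,dy\Big|\le\delta_b\big(\nu(X+\delta_b)-\nu(X)\big).$$
Put $Z_b=\mathbb E[\,|\zeta_b|\delta_b\mid a]$. Using the swap, the second term is bounded in absolute value by $-\sum_b\mathbb E[Z_b(\nu_1+\nu_2)(X)]$, a sum of nonnegative terms. It therefore suffices to show that $\|\sum_bZ_b\|_2\lesssim m^2$, uniformly over finite sets of edges.

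Let $\mathbb E_b$ integrate out $a_b$. By antisymmetry, $\mathbb E_bZ_b=0$. The operators $1-\mathbb E_b$ are commuting orthogonal projections, so
$$\mathbb E\Big(\sum_bZ_b\Big)^2=\sum_{b,c}\mathbb E\big[(1-\mathbb E_c)Z_b\,(1-\mathbb E_b)Z_c\big]\le\sum_{b,c}\|D'_cZ_b\|_2^2 .$$
By (R1), the last sum is at most $C\sum_{b,c}r_{bc}^{-2d}(v_b+v_c)^4\lesssim m^4$. ∎

By (19), (20) and Lemma 6(a), $DX^\varepsilon$ is 4-regular of size $\varepsilon^{d/4}$.

For $J^\varepsilon(F)$ with $F\in L^1\cap L^4$, we have $U_i=\psi_i$, and $V_i$ is $A$ applied to the cell averages of the $i$-th row of $F$. Jensen's inequality and (11) give $\|V_i\|_{4,q}\lesssim\varepsilon^{-d/4}\|F\|_{L^4}$. So $DJ^\varepsilon(F)$ is 4-regular of size $\varepsilon^{d/4}\|F\|_{L^4}$, with constants independent of $F$. Proposition 8 now gives Theorem 1. ∎

## 6. Proof of Theorem 2

Call a stationary field *even* if it is covariant under the point reflection $m_b\mapsto-m_b$ of the edges. The fields $\tilde a,\theta,\psi_i$ are even. Products, $\mathcal T$ and $\mathbb E[\cdot\mid a]$ preserve evenness.

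The next lemma says that the remainder in Lemma 7 is quadratically small when tested against such fields.

**Lemma 9.** Let $W=W(a)$ be stationary, even and $\infty$-regular. For real $\chi,u\in\mathcal A$,
$$\big|\varepsilon^d\,\mathbb E\langle\chi^\varepsilon W,A[\bar K,u^\varepsilon]\Xi_i\rangle\big|\lesssim\varepsilon^2\mu_\varepsilon .$$

*Proof.* **Step 1: Fourier decomposition.** Let $\mathcal H$ be the Hilbert space of complex stationary fields, with $\|Y\|_{\mathcal H}^2=\sum_{b:x_b=0}\mathbb E|Y_b|^2$. Put $\mathsf e_k(b)=e^{ik\cdot m_b}$. Undoing the shifts and applying Plancherel's theorem shows that
$$(Y^k)_k\mapsto\int_{[-\pi,\pi]^d}\mathsf e_kY^k\,\frac{dk}{(2\pi)^d}$$
is unitary from $L^2(dk/(2\pi)^d;\mathcal H)$ onto the fields $Y(a)$ with $\|Y\|_{2,2}<\infty$.

In this decomposition $\bar K$ acts on $Y^k$ by an operator $\bar K_k$. In the spectral representation $Y_b=\int_{[-\pi,\pi)^d}\mathsf e_\xi(b)\hat Y_{j_b}(d\xi)$ of $Y\in\mathcal H$, the operator $\bar K_k$ multiplies $\hat Y$ by $\kappa(\xi+k)$.

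Hence $\Pi=\bar a\bar K_k$ is an orthogonal projection. So $1+\tilde a\bar K_k$ has the inverse $1-\tilde a\Pi(\Pi a\Pi)^{-1}\Pi$, which is bounded uniformly in $k$. By (9), this inverse is the action of $A^*$. Put
$$W^k=(1+\tilde a\bar K_k)^{-1}W .$$

At a cost smaller than any power of $\varepsilon$, restrict $\hat\chi$ and $\hat u$ to $|k|\le1/\varepsilon$. The quantity to be bounded then equals
$$\int\overline{\hat\chi(k)}\,\hat u(k)\,n(\varepsilon k)\frac{dk}{(2\pi)^d},\qquad n(k)=\big(W^k,(\bar K_k-\bar K_0)\Xi_i\big)_{\mathcal H}.$$
It suffices to prove
$$|n(k)|\lesssim|k|^2\mu(1/|k|)\qquad\text{for }0<|k|\le1. \tag{22}$$

**Step 2: $W^k-\mathbb EW^k$ has a spectral density that is bounded uniformly in $k$.** Take $\eta\in\mathcal S$ with $\eta(0)=1$ and $\hat\eta$ compactly supported. Put $\chi_L(b)=\mathsf e_k(b)\eta(m_b/L)$. We first claim that
$$\|K(\chi_LW)\|_{\infty,q}\lesssim1 .$$
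By (10), it suffices to bound $\sum_c\bar K_{lj}(x_b-x_c)\chi_L(c)(\psi_jW)(c)$ in every $L^q$. Its fluctuation is bounded by Lemma 6(b),(d), since $\bar K_{lj}\in\ell^2$. Its mean is bounded because $\bar K_{lj}$ has a bounded symbol and the Fourier transform of $\chi_L$ is bounded in $L^1$. This proves the claim.

For finitely supported $g$, (12) gives
$$D'_c\langle Ag,\chi_LW\rangle=\sum_b(Ag)_b\chi_L(b)D'_cW_b-\theta'_c(Ag)_c\,K\big(\chi_LW+\chi_LD'_cW\big)_c .$$
The last factor is bounded in every $L^q$, by the claim, (G) and (R1). Using (R2), (11) and (14), we obtain
$$\operatorname{Var}\langle g,A^*(\chi_LW)\rangle\lesssim\|g\|_{\ell^2}^2 .$$

By mixing, spectral measures of elements of $\mathcal H$ have no atom away from $0$. So $k\mapsto\bar K_k$ is strongly continuous at $k\ne0$, and $k\mapsto W^k$ is continuous there. It follows that $A^*(\chi_LW)(b)\to\mathsf e_k(b)W^k_b$ in $L^2$ as $L\to\infty$. The variance bound passes to the limit, which proves Step 2.

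The field $\Xi_i$ also has a bounded spectral density, by Lemma 6(d).

**Step 3: symmetrization.** The point reflection acts unitarily on $\mathcal H$. It fixes $W$ and $\Xi_i$, commutes with $\tilde a$, and conjugates $\bar K_k$ to $\bar K_{-k}$. Thus $n(k)=n(-k)$, and
$$2n(k)=\big(W^{-k}-W^k,(\bar K_{-k}-\bar K_0)\Xi_i\big)_{\mathcal H}+\big(W^k,(\bar K_k+\bar K_{-k}-2\bar K_0)\Xi_i\big)_{\mathcal H}.$$
Moreover,
$$W^{-k}-W^k=(1+\tilde a\bar K_{-k})^{-1}\tilde a(\bar K_k-\bar K_{-k})W^k .$$
The mean $\mathbb EW^k$ drops out of this difference because $\kappa(k)=\kappa(-k)$. It drops out of the second inner product because $\Xi_i$ is centered.

For $\xi\in[-\pi,\pi]^d$,
$$|\kappa(\xi\pm k)-\kappa(\xi)|^2+|\kappa(\xi+k)+\kappa(\xi-k)-2\kappa(\xi)|\lesssim\min(1,|k|^2/|\xi|^2).$$
By Step 2 and the Cauchy–Schwarz inequality, both inner products are bounded by
$$C\int_{[-\pi,\pi]^d}\min(1,|k|^2/|\xi|^2)\,d\xi\lesssim|k|^2\mu(1/|k|).$$
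This proves (22). ∎

**Proof of (4).** Put $M_{ij}=\theta\psi_i\psi_j$ and
$$\mathcal Q_{ijkl}=\tfrac12\sum_{b:x_b=0}\mathbb E[M_{ij}(b)(\mathcal TM_{kl})_b]. \tag{23}$$
The argument below shows that this tensor gives the limiting variance, so it is the tensor of [DGO]. By (16) and (19),
$$\sigma_\varepsilon^2=\tfrac12\varepsilon^d\sum_{\alpha,\beta}\mathbb E\langle\theta U_\alpha V_\alpha,\mathcal T(\theta U_\beta V_\beta)\rangle .$$
Expand the four factors by Lemma 7.

- The terms without a remainder sum to $\sigma^2+O(\varepsilon^2)$, by (17) and $\sum_\alpha u_\alpha\otimes v_\alpha=\Phi+O(\varepsilon^2)$.
- The terms with at least two remainders are $O(\varepsilon^2\mu_\varepsilon)$. Bound two remainders in $\|\cdot\|_{2,4}$ and the other two factors in $\|\cdot\|_{\infty,4}$.
- By self-adjointness of $\mathcal T$, each term with exactly one remainder is of the form in Lemma 9. There $W=\mathbb E[\theta\psi_j\,\mathcal TM_{kl}\mid a]$, which is even and is $\infty$-regular by Lemma 6. The function $\chi$ is a product of three components of the $u_\alpha,v_\alpha$. At least one comes from some $v_\alpha$, so $\chi$ is bounded in $\mathcal A$.

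This proves (4). Inserting (3) gives (5).

**Positivity.** Let $B$ be symmetric with $B:\mathcal QB=0$, and write $\psi=(\psi_i)_i$. The operator $\mathcal T$ is positive and injective, and $\mathbb P(\theta_b\ne0\mid a)>0$. So (23) gives $\psi(b)\cdot B\psi(b)=0$ almost surely, for all $b$. Applying $D_c$ and using (12), we get
$$K_{bc}\,\psi(b)\cdot B\psi(c)=0\quad\text{almost surely, for all }b,c .$$

Multiply by $a_ba_c$, sum over the edges with $x_b=x$ and $x_c=0$, and take expectations. Recall that $\sum_{b:x_b=0}\mathbb E[a_b\psi_i(b)\psi_j(b)]=\bar a\delta_{ij}$. By (10) and mixing, $B:\bar K(x)=o(|x|^{-d})$. By (8), $B$ is a multiple of the identity. Since $\psi\cdot B\psi=0$, it follows that $B=0$.

**The coefficient in (5).** Positivity and cubic symmetry give
$$\mathcal Q(e_1\otimes e_2)=\mathcal Q(e_2\otimes e_1)=\gamma'(e_1\otimes e_2+e_2\otimes e_1),\qquad\gamma'>0 .$$
For $F=f\,e_1\otimes e_2+g\,e_2\otimes e_1$, the sum in (5) equals $\gamma'\int g(\partial_2-\partial_1)f$, which is not identically zero. ∎

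## 7. Proof of Theorem 3

Write $X=X^\varepsilon$ and use the notation of Section 5. The data may depend on $\varepsilon$ provided they converge in $\mathcal S$, which covers (3). Put
$$\delta'=D'X,\qquad\Gamma_2=\tfrac12\langle\delta',\mathcal TD'\Gamma\rangle,$$
where $\mathcal T$ now acts with $a'$ in place of $a^\circ$.

**Lemma 10.** There is a cubic form $\mathcal C$, depending only on $d$ and the law, such that $\varepsilon^{-d/2}\Gamma_2\to S/2$ in $L^1$, with $S$ as in (6).

*Proof.* **Step 1: reduction to fixed times.** By (15), (21) and the Markov property,
$$\Gamma_2=\iint_{0<s<t}\mathbb E[G_{s,t}\mid a,a']\,ds\,dt,$$
where
$$\begin{aligned}G_{s,t}=\tfrac14\sum_{b,c}\mathbf 1_b^{s,t}\delta'_c(0)\Big[&\mathbf 1_c^{0,s}(D'_c\delta_b)(s)\,\delta_b(t)+\mathbf 1_c^{0,t}\delta_b(s)\,(D'_c\delta_b)(t)\\&+\mathbf 1_c^{0,t}(D'_c\delta_b)(s)\,(D'_c\delta_b)(t)\Big].\end{aligned} \tag{24}$$

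Insert (19) and (13). In the first two summands of (24), expand the explicit factor $K_{bc}$ by (10). Then $\varepsilon^{-d/2}G_{s,t}$ is a finite sum of expressions, each multilinear in three fields $U$ and three fields $V$.

In each expression, $b$ and $c$ are linked either by a summable kernel or by $\bar K_{kl}(x_b-x_c)$. In the second case, each of $b$ and $c$ carries at least one $V$. By Hölder's inequality and the boundedness of $\bar K$ for $p=3$ and $p=3/2$, each expression has $L^1$ norm at most
$$Ce^{-c_0t}\varepsilon^d\prod\|U\|_{\infty,q}\prod\|V\|_{3,q}\lesssim e^{-c_0t} \tag{25}$$
for some $q<\infty$ and $c_0>0$. The exponential comes from the indicators. By dominated convergence, we may fix $s<t$.

**Step 2: a law of large numbers.** By (25) and Section 4, we may replace $U_\alpha(b)$ by $\bar U_\alpha(\varepsilon x_b)\cdot\psi(b)$, and likewise $V_\alpha$, at a cost $o(1)$ in $L^1$. Two kinds of sums remain.

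The first kind is
$$\varepsilon^d\sum_{x,y}\chi_1(\varepsilon x)\chi_2(\varepsilon y)\varrho(x,y),$$
with $\varrho$ stationary and $\sum_y\|\varrho(0,y)\|_1<\infty$. Apply the ergodic theorem for each fixed $y-x$. The sum converges in $L^1$ to $\int\chi_1\chi_2\,\sum_y\mathbb E\varrho(0,y)$.

The second kind is
$$\varepsilon^d\sum_{x,y}\chi_1(\varepsilon x)Y_1(x)\,\bar K_{kl}(x-y)\,\chi_2(\varepsilon y)Y_2(y),$$
with $\chi_1,\chi_2\in\mathcal A$ and with $Y_1,Y_2$ stationary and square integrable. Put $\tilde Y_2=Y_2-\mathbb EY_2$. Then, in $\|\cdot\|_{2,2}$,
$$\bar K_{kl}*(\chi_2(\varepsilon\cdot)Y_2)=\chi_2(\varepsilon\cdot)\,\bar K_{kl}*\tilde Y_2+(\mathcal P_{kl}\chi_2)(\varepsilon\cdot)\,\mathbb EY_2+o(\varepsilon^{-d/2}),$$
where $\bar K_{kl}*\tilde Y_2$ is defined spectrally. This follows from Plancherel's theorem and dominated convergence. Indeed, the symbol of $\bar K_{kl}$ is bounded, continuous away from $0$, and asymptotic at $0$ to that of $\mathcal P_{kl}$, while the spectral measure of $\tilde Y_2$ has no atom at $0$. By the ergodic theorem, the sum converges in $L^1$ to
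$$\mathbb E[Y_1\,\bar K_{kl}*\tilde Y_2]\int\chi_1\chi_2+\mathbb EY_1\,\mathbb EY_2\int\chi_1\mathcal P_{kl}\chi_2 .$$

In every term, $\chi_1\chi_2$ is a product of three entries of matrices $\bar U_\alpha\otimes\bar V_\alpha$, and its coefficient does not depend on the three labels $\alpha$. Summing over the labels and integrating in $(s,t)$, the local terms give $\frac12\int\mathcal C(\Phi)$ for a cubic form $\mathcal C$ that depends only on $d$ and the law.

**Step 3: the nonlocal terms.** Put
$$(\mathcal Q_\tau)_{ijkl}=\tfrac12\sum_{b:x_b=0}\mathbb E\big[\mathbf 1_b^{0,\tau}M_{ij}(b)(0)\,M_{kl}(b)(\tau)\big],\qquad H_\tau=\mathcal Q_\tau\Phi .$$
The tensor $\mathcal Q_\tau$ is symmetric by reversibility, and $\int_0^\infty H_\tau\,d\tau=H$ by (23). Define the symmetric bilinear form
$$\Lambda(H,H')=\sum_\alpha\int\Big[(H\bar U_\alpha)\cdot\mathcal P(H'\bar V_\alpha)+(H\bar V_\alpha)\cdot\mathcal P(H'\bar U_\alpha)\Big].$$

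The sums of the second kind come from the following part of $D'_c\delta_b$:
$$-\varepsilon^{d/2}\theta_b\psi_k(b)\,\bar K_{kl}(x_b-x_c)\,\theta'_c\psi_l(c)\sum_\alpha\big(U_\alpha(b)V_\alpha(c)+V_\alpha(b)U_\alpha(c)\big).$$
Consider the first summand of (24) and the product $U_\alpha(b)V_\alpha(c)$. Give a factor $\frac12$ to each of $b$ and $c$, and sum over the directions of both edges. The factors attached to $b$ then have mean $(H_{t-s}\bar U_\alpha)_k$, and those attached to $c$ have mean $(H_s\bar V_\alpha)_l$.

So the first summand contributes $-\Lambda(H_{t-s},H_s)$. In the same way, the second contributes $-\Lambda(H_{t-s},H_t)$. Since $\Lambda$ is symmetric,
$$\iint_{0<s<t}\big[\Lambda(H_{t-s},H_s)+\Lambda(H_{t-s},H_t)\big]\,ds\,dt=\tfrac32\Lambda(H,H)=3\sum_\alpha\int(H\bar U_\alpha)\cdot\mathcal P(H\bar V_\alpha).$$
This proves the lemma. ∎

**The expansion.** Let $\varphi$ have a bounded third derivative. The trapezoidal rule gives
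$$D_b\varphi(X)=\tfrac12\delta_b\big(\varphi'(X)+\varphi'(X+\delta_b)\big)+O(\|\varphi'''\|_\infty|\delta_b|^3).$$
The product $\delta_b\zeta_b$ is invariant under the swap, and $\|\delta\|_{4,4}^4\lesssim\varepsilon^d$. So (16) yields
$$\mathbb E[X\varphi(X)]=\mathbb E[\varphi'(X)\Gamma]+O(\varepsilon^d\|\varphi'''\|_\infty).$$

Apply (16) again, to $\operatorname{Cov}(\varphi'(X),\Gamma)$, and expand $D'_c\varphi'(X)$ to first order. By Proposition 8, $\|\delta\|_{4,4}^2\|D'\Gamma\|_{2,2}\lesssim\varepsilon^d$. Therefore
$$\mathbb E[X\varphi(X)]=\sigma_\varepsilon^2\,\mathbb E\varphi'(X)+\mathbb E[\varphi''(X)\Gamma_2]+O(\varepsilon^d\|\varphi'''\|_\infty).$$
The choice $\varphi(x)=x^2$ gives $\mathbb EX^3=2\mathbb E\Gamma_2$. With Lemma 10, this proves the claim on the third moment.

Now take $\varphi(x)=e^{i\omega x}$. The function $\Theta(\omega)=\mathbb Ee^{i\omega X}$ satisfies, uniformly in $\omega$,
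$$\Theta'(\omega)=-\big(\sigma_\varepsilon^2\omega+\tfrac i2S\varepsilon^{d/2}\omega^2\big)\Theta(\omega)+o(\varepsilon^{d/2})(1+|\omega|^3).$$
Integrate outwards from $\Theta(0)=1$. The propagator has modulus at most 1, so
$$\Theta(\omega)=e^{-\sigma_\varepsilon^2\omega^2/2}\big(1+\tfrac S6\varepsilon^{d/2}(i\omega)^3\big)+o(\varepsilon^{d/2})(1+\omega^6).$$
Fourier inversion gives (7).

**Optimality.** Suppose $S\ne0$ and $\sigma>0$. Choose $\varphi\in\mathcal S$ with $\mathbb E\varphi'''(\sigma N)\ne0$. Then
$$|\mathbb E\varphi(X)-\mathbb E\varphi(\sigma_\varepsilon N)|\le\min\big(\|\varphi'\|_{L^\infty}\,d_W(X,\sigma_\varepsilon N),\ \|\varphi'\|_{L^1}\,d_K(X,\sigma_\varepsilon N)\big).$$
By (7), both distances are at least $c\,\varepsilon^{d/2}$ for small $\varepsilon$.

For $J^\varepsilon(F)$, the quantities $S$ and $\sigma^2$ are continuous polynomials in $F\in\mathcal S$, and $\sigma^2\not\equiv0$. A nonzero continuous polynomial is nonzero on an open dense set. It remains to show that $S\not\equiv0$.

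Let $B=e_1\otimes e_1-e_2\otimes e_2$. By cubic symmetry and Theorem 2, $\mathcal QB=\gamma B$ with $\gamma>0$. So (6) gives
$$S(fB)=\mathcal C(B)\int f^3-6\gamma^2\int f\,(\mathcal P_{11}-\mathcal P_{22})(f^2).$$
Take $f(x)=e^{-x_1^2-|x|^2}$. The last integral is a positive multiple of
$$\int\frac{k_1^2-k_2^2}{|k|^2}\,e^{-\frac38(|k|^2-k_1^2/2)}\,dk .$$
This is positive, as one sees by symmetrizing in $k_1$ and $k_2$.

Exchanging $x_1$ and $x_2$ in $f$ reverses the sign of this integral and preserves $\int f^3$. So $S\ne0$ for at least one of the two functions. The same comparison shows that $S(F)$ is not the integral of any pointwise function of $F$. ∎

## 8. Proof of Theorem 4

We periodize the conductances with $x_c\in[-L/2,L/2)^d$, and write $\psi_{L,i}=e_i+\nabla\phi_{L,i}$ for the periodic corrector fields. We may assume that $L$ is large. We use two more known estimates.

**(P)** [DGO, Lemma 6.1]: $\|\nabla(\phi_L-\phi)(0)\|_q\lesssim L^{-d/2}\log^{d/2}L$.

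**(S)** [GNO, Theorem 1]: Let $\boldsymbol\partial$ be the gradient on random variables induced by the shifts, and let $\mathcal L=\boldsymbol\partial^*a(0)\boldsymbol\partial$, where $a(0)=\operatorname{diag}(a_{(0,j)})_j$. For some $q_0<\infty$ and every random vector $\xi$ depending on finitely many conductances,
$$\|e^{-t\mathcal L}\boldsymbol\partial^*\xi\|_2\lesssim(1+t)^{-d/4-1/2}\sum_c\|D_c\xi\|_{q_0}.$$
The same holds for the periodized ensemble, uniformly in $L$, with the sum over one period. (The result is stated there for bounded continuous $\xi$ and extends by density.)

**Reduction to a linear term.** Let a superscript $b$ indicate that $a_b$ is replaced by $a_b^\circ$. Then $M_{ij}(b)=(a_b^\circ-a_b)\psi_i(b)\psi_j^b(b)$.

The periodic corrector equation shows that $L^dD_b\bar a_{L,ij}$ is the same expression with $\psi_L$ in place of $\psi$; see [DGO, Section 6.2]. By (16) and translation invariance on the torus, $\mathcal Q^{(L)}$ is given by (23) with this substitution.

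Expand $\mathcal Q^{(L)}-\mathcal Q$ in $\psi_L-\psi$. By (P), the terms of degree at least two are $O(L^{-d}\log^dL)$. By self-adjointness of $\mathcal T$ and the swap, each linear term is a multiple of
$$\mathbb E[\xi\cdot\nabla(\phi_{L,i}-\phi_i)(0)],\qquad\xi=(W_b)_{b:x_b=0},\qquad W=\mathbb E[\theta\psi_j\,\mathcal TM_{kl}\mid a].$$

Let $\xi_L$ be the conditional expectation of $\xi$ given the conductances in the period cell. By (R1) and the Efron–Stein inequality,
$$\|\xi-\xi_L\|_2\lesssim L^{-d/2},\qquad\sum_c\|D_c\xi_L\|_{q_0}\lesssim\log L .$$
By the first bound and (P), we may replace $\xi$ by $\xi_L$.

**The linear term.** By the spectral theorem,
$$\nabla\phi_i=-\int_0^\infty\nabla w(t)\,dt,\qquad w(t)=e^{-t\nabla^*a\nabla}\nabla^*(ae_i).$$
The same formula holds for $\phi_{L,i}$, with the periodic solution $w_L$. Split the semigroup into two halves and apply (S) to each:
$$|\mathbb E[\xi_L\cdot\nabla w(t,0)]|+|\mathbb E[\xi_L\cdot\nabla w_L(t,0)]|\lesssim(1+t)^{-d/2-1}\log L .$$
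Let $T=c_1L^2/\log L$. The times $t\ge T$ contribute $O(L^{-d}\log^{d/2+1}L)$, and $d/2+1\le d$.

For $t\le T$, both $w$ and $w_L$ are expectations of bounded local functions along the corresponding random walks. The two walks can be coupled until they reach distance $L/4$ from the origin. By the standard Gaussian exit estimate for uniformly elliptic conductances (a consequence of [De]), this happens before time $T$ with probability at most $Ce^{-cL^2/(T+L)}$.

For small $c_1$ this probability is $O(L^{-d-2})$. Hence the times $t\le T$ contribute $O(L^{-d})$ to the difference. ∎
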